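# Stable displacement and a sharp contact big fibre theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a closed contact manifold has a weakly⁺ monotone strong filling whose symplectic homology has a non-eternal unit. Djordjević, Uljarević and Zhang proved that it is then orderable, and that every contact involutive map on it has a non-displaceable fibre. We weaken the hypothesis and strengthen both conclusions: the fibre cannot be displaced even stably in the symplectization, and the manifold is strongly orderable. Our hypothesis involves no filling, and it is necessary as well as sufficient for the stronger fibre theorem. This answers two questions of Arlove. The main tool is a local-to-global principle for stable displaceability, which holds in every symplectic manifold and is proved without holomorphic curves.

## 1. Introduction

Let $M$ be a closed cooriented contact manifold with contact form $\alpha$, Reeb flow $R_t$ and symplectization $SM=(M\times(0,\infty),d(r\alpha))$. A map $F=(f_1,\dots,f_N):M\to\mathbb R^N$ is *contact involutive* for $\alpha$ if the $f_i$ are Reeb invariant and their contact flows commute. These flows and $R_t$ generate an $\mathbb R^{N+1}$-action preserving $F$. We write $O(x)$ for its orbits.

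The manifold $M$ is *strongly orderable* if the diagonal in $(M\times M\times\mathbb R,\ \alpha_2-e^\vartheta\alpha_1)$ lies on no contractible loop of Legendrians moving transversely to the contact structure. Strong orderability implies orderability.

### Known results

The *contact big fibre theorem* asserts that every contact involutive map has a fibre that no contact isotopy displaces. It is modelled on the theorem of Entov and Polterovich [EP1], and it fails for standard spheres of dimension at least 3. Following work of Borman and Zapolsky [BZ] on toric prequantizations, it is known in these cases.

* Sun, Uljarević and Varolgunes [SUV] proved it for Liouville fillings with $SH\ne0$, for strong fillings satisfying a non-vanishing condition on relative symplectic cohomology, and for certain monotone prequantization bundles. They also find a self-intersection of the fibre with conformal factor 1.
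* Djordjević, Uljarević and Zhang [DUZ, Theorems 1.4 and 1.6] proved it, together with orderability, when $M$ has a weakly⁺ monotone strong filling $W$ whose unit in $SH(W)$ is not eternal. Following Cant [Ca], a class is *eternal* if it lies in the image of $HF(b)\to SH(W)$ for every slope $b$.
* Arlove [Ar] proved it for strongly orderable manifolds, and for lens spaces with their standard form. Strong orderability is known for hypertight manifolds and for Liouville fillings with $SH\neq0$ [CCD].
* Zhang [Zh] proved it, with quantitative refinements, using either monotone quasimorphisms with the vanishing property or the invariants of Cant, Kilgore and Zhang [CKZ]. The latter exist for certain finite quotients of aspherically fillable manifolds.

Arlove [Ar, §1.2] leaves two questions open. Does the hypothesis of [DUZ] imply strong orderability? Are lens spaces strongly orderable?

### New results

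Let $Z^k\subset T^*T^k$ be the zero section. A compact subset $K$ of a symplectic manifold $X$ is **stably displaceable** if, for some $k\geq0$, a Hamiltonian diffeomorphism of $X\times T^*T^k$ displaces $K\times Z^k$ from itself. We call $M$ **stably rigid** if $M\times\{1\}$ is not stably displaceable in $SM$. By Lemma 4.1, this does not depend on $\alpha$.

**Theorem A.** *The following are equivalent.*

1. *$M$ is stably rigid.*
2. *For every contact form $\alpha$ and every map $F$ that is contact involutive for $\alpha$, some fibre $F^{-1}(y)\times\{1\}$ is not stably displaceable in $SM$.*

*Every such value $y$ has the following property.*

> **(L)** *For every $\varphi\in\mathrm{Cont}_0(M)$ and every neighbourhood $V$ of $y$, there is $x\in F^{-1}(V)$ with $\varphi(x)\in O(x)$ and $(\varphi^*\alpha)_x=\alpha_x$.*

Shrinking $V$ in (L) gives the usual big fibre theorem, with conformal factor 1. For constant $F$, property (L) is the existence of translated points.

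**Theorem B.** *Every stably rigid manifold is strongly orderable.*

**Theorem C.** *$M$ is stably rigid in each of the following cases.*

* **(a)** *$M$ has a semipositive strong filling $W$ such that the contractible part of $SH(W)$ contains a non-eternal class.*
* **(b)** *$M=S^{2n-1}/\Gamma$, where $\Gamma\subset U(n)$ is a nontrivial finite group acting freely on the sphere.*
* **(c)** *$M$ is a contact connected sum of one or more hypertight manifolds and any number of Liouville fillable manifolds.*

Weakly⁺ monotone manifolds are semipositive, so (a) contains the hypothesis of [DUZ]. Theorems A and B therefore strengthen Theorems 1.4 and 1.6 of [DUZ]. Theorem B, with (a) and (b), answers both of Arlove's questions affirmatively.

Case (c) shows that stable rigidity is strictly weaker than the hypothesis of [DUZ]. To my knowledge it also gives new cases of the ordinary big fibre theorem. For example, take $(T^3,\ker(\cos 2z\,dx+\sin 2z\,dy))\,\#\,(S^1\times S^2)$. All its finite covers contain Giroux torsion, so none is strongly fillable [Ga]. Since $\pi_2\neq0$, it is neither hypertight [Ho] nor a prequantization bundle.

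Theorem A rests on the following result.

**Theorem D.** *Let $X$ be any symplectic manifold, $U\subset X$ an open set, and $F:U\to\mathbb R^N$ a proper smooth map with Poisson commuting components. Let $C\subset\mathbb R^N$ be compact. If $F^{-1}(y)$ is stably displaceable in $X$ for every $y\in C$, then so is $F^{-1}(C)$.*

I do not know whether strong orderability implies stable rigidity. However, Proposition 4.2 proves (L) for all strongly orderable manifolds, so Arlove's theorem is also strengthened. Floer theory is used only for Theorem C.

**Conventions.** We use $\iota_{X_H}\omega=-dH$, the form $dp\wedge dq$ on $T^*T^k$, and $Z=Z^1$. Hamiltonian diffeomorphisms are time-one maps of complete flows. A Hamiltonian that moves a compact set off a closed set can always be cut off to have compact support.

## 2. From the diagonal to stable displacement

Let $Y=\overline X\times X$ carry the form $(-\omega)\oplus\omega$, and let $\Delta\subset Y$ be the diagonal. The *reduced graph* of a Hamiltonian diffeomorphism $\Phi$ of $X\times T^*T^k$ is
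$$\operatorname{red}\Phi=\{(x,x')\in Y:\ \Phi(\{x\}\times Z^k)\cap(\{x'\}\times Z^k)\ne\emptyset\}.$$
Thus $\Delta$ is a reduced graph, and $K$ is stably displaceable exactly when some reduced graph misses $K\times K$.

For $a,b\in C_c^\infty(X)$, the time-one map of the Hamiltonian $a(x)b(x')$ on $Y$ is
$$\Theta_{a,b}(x,x')=\big(\phi_a^{-b(x')}x,\ \phi_b^{a(x)}x'\big).$$

**Lemma 2.1.** *$\Theta_{a,b}$ maps reduced graphs to reduced graphs.*

*Proof.* Choose $\gamma:S^1\to\mathbb R$ with mean zero and exactly two zeros, such that $\gamma(q)=\pm(q-q_0)$ near each zero $q_0$. The map $g(q,p)=(q,p+\gamma(q))$ is Hamiltonian. Let $Q\in C_c^\infty(T^*S^1)$ equal $q-q_0\mp p$ near each point $(q_0,0)$.

Near these two points $(Q,p)$ are Darboux coordinates, with $Z=\{p=0\}$ and $g(Z)=\{Q=0\}$. In these charts
$$\phi_p^{-t}\phi_Q^s(Q,p)=(Q-t,\ p-s).$$
Away from the two points, $Z$ stays at positive distance from $g(Z)$. Hence there is $\epsilon>0$ such that, for $|s|,|t|<\epsilon$ and $z\in Z$,
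$$\phi_p^{-t}\phi_Q^s z\in g(Z)\iff z=(t,0)\text{ in one of the two charts.}\tag{1}$$
Since $\Theta_{a,b}=(\Theta_{a/m,b/m})^{m^2}$, we may assume $|a|,|b|<\epsilon$.

On $X\times T^*S^1$, the time-one maps of $a(x)Q(z)$ and $-b(x)p(z)$ are
$$A(x,z)=\big(\phi_a^{Q(z)}x,\ \phi_Q^{a(x)}z\big),\qquad B(x,z)=\big(\phi_b^{-p(z)}x,\ \phi_p^{-b(x)}z\big).$$
Given $\Phi$, define $\Phi'=g^{-1}B\,\Phi A$ on $X\times T^*T^k\times T^*S^1$. Here each map is extended by the identity on the remaining factors.

Then $(x,x')\in\operatorname{red}\Phi'$ if and only if there are $z\in Z$ and $(y,y')\in\operatorname{red}\Phi$ such that, with $z_1=\phi_Q^{a(x)}z$,
$$y=\phi_a^{Q(z)}x,\qquad x'=\phi_b^{-p(z_1)}y',\qquad \phi_p^{-b(y')}z_1\in g(Z).$$
By (1), the last condition has two solutions $z$. Both satisfy $Q(z)=b(y')$ and $p(z_1)=-a(x)$. Since $a(x)=a(y)$, the first two conditions become $(x,x')=\Theta_{a,b}(y,y')$. Thus $\operatorname{red}\Phi'=\Theta_{a,b}(\operatorname{red}\Phi)$. ∎

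**Proposition 2.2.** *Let $K\subset X$ be compact. Suppose a Hamiltonian diffeomorphism $\Theta$ of $Y\times T^*S^1$ satisfies $\Theta(\Delta\times Z)\cap(K\times K\times Z)=\emptyset$. Then $K$ is stably displaceable.*

*Proof.* Put $X'=X\times T^*S^1$ and $K'=K\times Z$. On $\overline{X'}\times X'=(Y\times T^*S^1)\times\overline{T^*S^1}$, the map $\Theta\times\mathrm{id}$ moves the diagonal off $K'\times K'$. It suffices to stably displace $K'$. So, after renaming, inverting and cutting off, we may assume that some compactly supported Hamiltonian diffeomorphism $\Xi$ of $Y$ satisfies
$$\Xi(K\times K)\cap\Delta=\emptyset.$$

This condition is $C^0$-open, and $\Xi$ is a $C^0$-limit of finite products of maps $\Theta_{a,b}$. To see the latter, first approximate $\Xi$ by a product of autonomous flows. Next approximate each autonomous Hamiltonian in $C^2$, with supports in a fixed compact set, by a finite sum $\sum a_i(x)b_i(x')$. Finally apply the Lie–Trotter formula.

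We may therefore assume that $\Xi$, and hence $\Xi^{-1}$, is such a product. By Lemma 2.1, $\Xi^{-1}(\Delta)$ is a reduced graph, and it misses $K\times K$. ∎

We apply this through the usual suspension construction [Po]. Let $G_{s,t}$, for $(s,t)\in[0,1]\times S^1$, be a smooth family of Hamiltonians on $Y$ whose flows $\Psi_{s,t}$ in the variable $s$ exist. The contractible loop $\Psi_t=\Psi_{1,t}$ is generated by the Hamiltonian $H_t$ defined by
$$H_t\circ\Psi_t=\int_0^1(\partial_tG_{s,t})\circ\Psi_{s,t}\,ds.\tag{2}$$
Viewed as a Hamiltonian on $Y\times T^*S^1$, the function $G$ has time-one map
$$(y,t,p)\mapsto(\Psi_ty,\ t,\ p-H_t(\Psi_ty)).$$
Proposition 2.2 now gives the following.

**Corollary 2.3.** *If $H_t$ has no zero on $\Psi_t(\Delta)\cap(K\times K)$ for any $t$, then $K$ is stably displaceable.*

## 3. The local-to-global principle

Let $F:U\to\mathbb R^N$ be as in Theorem D. Its components generate an $\mathbb R^N$-action on $U$, with orbits $O(x)$. Call $y\in\mathbb R^N$ *small* if there are a neighbourhood $V$ of $y$ and a Hamiltonian diffeomorphism $f$ of $X$ such that
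$$f(x)\notin O(x)\quad\text{for all }x\in F^{-1}(V).\tag{3}$$
If $F^{-1}(y)$ is displaceable, then $y$ is small, because $F$ is proper.

**Proposition 3.1.** *If every point of a compact set $C$ is small, then $K=F^{-1}(C)$ is stably displaceable.*

The partition of unity below follows [EP1]. Step 2 adapts Ostrover's observation [Os] that graphs of flows with displaceable support stay at bounded Hofer distance from the diagonal.

*Proof.* Replacing $(X,F,C)$ by $(X\times T^*S^1,(F,p),C\times\{0\})$, we may assume that $X$ has no compact component. A compactly supported Hamiltonian on $Y$ is then determined by its flow.

Cover $C$ by finitely many bounded open sets $V_i$ satisfying (3) with maps $f_i$. We may take each $f_i$ to be generated by a compactly supported Hamiltonian. Choose $\mu_i\in C_c^\infty(V_i)$ with $\sum\mu_i=1$ on $C$. The functions $h_i=\mu_i\circ F$, extended by zero to $X$, Poisson commute. Their flows preserve each orbit $O(x)$. Their sum $h$ equals $1$ on $K$.

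**Step 1: a seminorm.** Let $\mathcal G$ be the group of homotopy classes, relative to endpoints, of compactly supported Hamiltonian isotopies of $Y$. Let $\|g\|$ be the infimum of $\max_{t,y}|H_t(y)|$ over Hamiltonians representing $g$. This function is symmetric, subadditive and conjugation invariant.

A Hamiltonian that vanishes on the Lagrangian $\Delta$ has a flow preserving $\Delta$. The classes of such flows form a subgroup $\mathcal S$. Put
$$\nu(g)=\inf_{S\in\mathcal S}\|gS\|.$$
Then $\nu\le\|\cdot\|$, and $\nu$ vanishes on $\mathcal S$. It is also subadditive, because
$$gg'S'S=(gS)\cdot S^{-1}(g'S')S.$$

Fix a compact set $X_0\subset X$ containing the supports of all the $h_i$ and of the Hamiltonians of all the $f_i$. Choose $\eta\in C_c^\infty(X)$ equal to $1$ near $X_0$. For $H$ supported in $X_0$, put $\widehat H(x,x')=\eta(x)H(x')$. For every diffeomorphism $\psi$ supported in $X_0$,
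$$\phi^t_{\widehat H}(x,\psi x)=(x,\phi_H^t\psi x).$$
Let $\widehat f_i\in\mathcal G$ be the resulting lift of $f_i$. Let $g_i^\tau\in\mathcal G$ be the class generated by $\tau\widehat h_i$. The functions $\widehat h_i$ still Poisson commute.

**Step 2: $\nu(g_i^\tau)\le2\|\widehat f_i\|$ for all $\tau>0$.** We drop the index $i$. For $t\in[0,1]$, let $L_t$ be the graph of $\phi_h^{\tau t}f$. The set
$$E=\{(x,\phi_h^{\tau t}f(x)):\ f(x)\in\operatorname{supp}h,\ t\in[0,1]\}$$
is compact. It misses $\Delta$, since $(x,x)\in E$ would give $x\in\operatorname{supp}h$ and $f(x)\in O(x)$, contrary to (3).

Choose a cutoff $\chi$ equal to $1$ near $E$ and to $0$ near $\Delta$. The flow $\Theta_t$ of $\tau\chi\widehat h$ represents an element $\Theta\in\mathcal S$. The function $(1-\chi)\widehat h$ vanishes near every $L_t$, so $\Theta_t(L_0)=L_t$.

Write $\widehat f$ also for its time-one map, so that $\widehat f(\Delta)=L_0$. The class $S'=\widehat f^{-1}\Theta^{-1}g^\tau\widehat f$ is generated by
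$$\tau\big((1-\chi)\widehat h\big)\circ\Theta_t\circ\widehat f,$$
which vanishes on $\Delta$. Hence $S'\in\mathcal S$. The identity $g^\tau=\Theta\widehat fS'\widehat f^{-1}$ gives the bound.

**Step 3: a loop.** The class $g^\tau=\prod g_i^\tau$ is generated by $\tau\widehat h$. By Step 2, $\nu(g^\tau)$ is bounded in $\tau$. Fix $\tau>\nu(g^\tau)$ and $S\in\mathcal S$ with $\|g^\tau S\|<\tau$. Then $B=(Sg^\tau)^{-1}$ satisfies $\|B\|<\tau$ and $g^\tau BS=1$.

Represent $B$ and $S$ by isotopies that are stationary near $t=0,1$, with Hamiltonians satisfying $|H^B|<\tau$ and $H^S|_\Delta=0$. Put
$$\Psi_t=\phi_{\widehat h}^{\tau t}B_tS_t.$$
This equals $\phi_{\widehat h}^{\tau t}$ near $t=0$ and $\phi_{\widehat h}^{\tau(t-1)}$ near $t=1$. So it is a smooth loop, and it is trivial in $\mathcal G$. Contracting it through smooth loops puts it in the setting of (2), with $G$ compactly supported. The function $H_t$ in (2) is then the compactly supported Hamiltonian of the loop:
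$$H_t(\Psi_ty)=\tau\widehat h(\Psi_ty)+H^B_t(B_tS_ty)+H^S_t(S_ty).$$
If $y\in\Delta$ and $\Psi_ty\in K\times K$, the first term is $\tau$ and the last is $0$. Hence the sum is positive, and Corollary 2.3 applies. ∎

**Proof of Theorem D.** If $F^{-1}(y)\times Z^k$ is displaceable, the same holds for nearby $y$ and for larger $k$. So a single $k$ works for all $y\in C$. Apply Proposition 3.1 to the map $(F,p)$ on $U\times T^*T^k$ and the set $C\times\{0\}$. ∎

## 4. Contact consequences

**Lemma 4.1.** *If $M$ is not stably rigid, then every compact subset of $SM$ is stably displaceable.*

*Proof.* Rescaling $r$ and $p$ simultaneously shows that every level $M\times\{c\}$ is stably displaceable. Apply Theorem D to $\log r$. ∎

Thus stable rigidity depends only on the symplectomorphism type of $SM$.

**Proof of Theorem A.** The implication (2)⇒(1) is immediate.

Conversely, let $F$ be contact involutive. The functions $r$ and $rf_i$ Poisson commute on $SM$. Hence $\mathbf F=(\log r,F)$ is a proper map with commuting components, and its orbits are $O(x)\times\{r\}$. Theorem D with $C=\{0\}\times F(M)$ gives (1)⇒(2).

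Suppose that (L) fails at $y$ for some $\varphi$ and $V$, and write $\varphi^*\alpha=e^{u}\alpha$. The lift $(x,r)\mapsto(\varphi(x),e^{-u(x)}r)$ is Hamiltonian, and it shows that $(0,y)$ is small for $\mathbf F$. By Proposition 3.1, $F^{-1}(y)\times\{1\}$ is stably displaceable. ∎

**Proof of Theorem B.** Put $\alpha^\times=\alpha_2-e^\vartheta\alpha_1$. The substitution $r_2=r$, $r_1=re^\vartheta$ identifies the symplectization of $(M\times M\times\mathbb R,\alpha^\times)$ with $Y=\overline{SM}\times SM$. The cone over the Legendrian diagonal becomes $\Delta$.

Suppose $M$ is not strongly orderable. Then there is a smooth family of Legendrians $\Lambda_{s,t}$, for $(s,t)\in[0,1]\times S^1$, such that $\Lambda_{0,t}$ is the diagonal and $\alpha^\times(\partial_t\Lambda_{1,t})$ never vanishes.

Extend the functions $\alpha^\times(\partial_s\Lambda_{s,t})$ to a smooth family of compactly supported contact Hamiltonians. Their flows in $s$ carry the diagonal to $\Lambda_{s,t}$. Let $G_{s,t}$ be their homogeneous lifts to $Y$.

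The function $H_t$ in (2) is then homogeneous, so it is the lift of the contact Hamiltonian of the loop. On the cone $\Psi_t(\Delta)$ it equals $r\,\alpha^\times(\partial_t\Lambda_{1,t})\ne0$. By Corollary 2.3, $M\times\{1\}$ is stably displaceable. ∎

**Proposition 4.2.** *If $M$ is strongly orderable, every contact involutive map has a value satisfying* (L).

*Proof.* We refine the argument of [DUZ] and [Ar]. Let $\operatorname{Spec}\varphi$ be the set of $s$ for which there is $x$ with $\varphi(x)=R_s(x)$ and $(\varphi^*\alpha)_x=\alpha_x$. This set is nowhere dense [DUZ, §2.2].

By [Ar, Theorem 1.1], there is a continuous monotone function $c:\widetilde{\mathrm{Cont}}_0(M)\to\mathbb R$ with
$$c(g)\in\operatorname{Spec}g,\qquad c(\mathrm{id})=0,\qquad c(R_sg)=s+c(g).$$
It also satisfies $c(gg')\le c(g)+c(g')$ whenever $g$ is represented by an isotopy preserving $\alpha$.

Suppose (L) fails at every value. Cover $F(M)$ by finitely many open sets $V_i$ for which it fails, with witnesses $\varphi_i$, which we lift to the universal cover. Let $\mu_i$ be a subordinate partition of unity, and let $\psi_i^t$ be the contact flow of $\mu_i\circ F$. These flows preserve $\alpha$ and each orbit $O(x)$. They commute, and $\prod\psi_i^t=R_t$.

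Suppose $\psi_i^t\varphi_i(x)=R_s(x)$, with conformal factor 1 at $x$. Then $\varphi_i(x)\in O(x)$, so $F(x)\notin V_i$, and therefore $\varphi_i(x)=R_s(x)$. Thus $\operatorname{Spec}(\psi_i^t\varphi_i)\subset\operatorname{Spec}\varphi_i$, and $c(\psi_i^t\varphi_i)$ is constant in $t$.

Choose $m$ with $\varphi_i\succeq R_{-m}$ for all $i$. Monotonicity gives $c(\psi_i^t)\le c(\varphi_i)+m$. Hence $t=c(R_t)\le\sum_i(c(\varphi_i)+m)$ for all $t$, which is impossible. ∎

## 5. Proof of Theorem C

We use the standard analytic foundations of Hamiltonian Floer theory [HS, FHS]. Only contractible orbits are considered. A *slope* is a real number $a$ such that $|a|$ is neither zero nor a Reeb period.

### 5.1. Filtered Floer homology on $\widehat W\times T$

Let $W$ be a semipositive strong filling, with completion $\widehat W$. Sets of the form $\{r\le c\}$ are understood to include $W$. Let $T$ be a flat symplectic torus or a point, and put $P=\widehat W\times T$.

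Fix $\varepsilon>0$ smaller than every Reeb period. Fix a generic pair $(\theta_t,J_W)$ on $\{r\le2\}$, with $\theta_t=\varepsilon(r-2)$ and $J_W$ cylindrical for $1\le r\le 2$. A pair $(H_t,J_t)$ on $P$ is *admissible of slope $a$* if:

* **(A1)** On $\{r\le2\}\times T$, it is the product of $(\theta,J_W)$ with a pair on $T$.
* **(A2)** For large $r$, it is the product of $(ar,\text{a cylindrical }J)$ with a pair on $T$.

Homotopies have the same form. We count solutions of $\partial_su+J(\partial_tu-X_H)=0$ with input $x_+$ at $s=+\infty$ and output $x_-$ at $s=-\infty$. The slope is non-increasing in $s$.

We filter by means of a cut-off Liouville form, as in [MR]. Choose $f(r)$ with $f=0$ on $W$, $f'>0$ for $r>1$, and $f=r$ for $r\geq2$. Put
$$\lambda'=f(r)\alpha,\qquad\omega'=d\lambda'+\omega_T.$$
Then $\omega'(v,Jv)\geq0$, with strict inequality for nonzero $v$ over $\{r>1\}$.

Let $H'$ be obtained from $H$ by replacing $\theta$ with $\varepsilon(f(r)-2)$ on $\{r\le2\}$. Then $\iota_{X_H}\omega'=-dH'$. Define
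$$\mathcal A_H(x)=\int_{\text{capping}}\omega'-\int_0^1H'_t(x(t))\,dt.$$
This is independent of the capping, since $\omega'$ vanishes on $\pi_2(P)$. Stokes' theorem gives
$$\mathcal A_{H^+}(x_+)-\mathcal A_{H^-}(x_-)=\iint\Big(\omega'(\partial_su,J\partial_su)-\partial_sH_s(u)\Big)\,ds\,dt.\tag{4}$$

The usual construction of Floer homology applies to these data, for the following reasons.

* By (A2), the projection to $\widehat W$ obeys the maximum principle at infinity.
* A holomorphic sphere has zero $\omega'$-area. If it is non-constant, it is therefore a $J_W$-sphere in $W\times\{\mathrm{pt}\}$. Since $J_W$ is fixed and generic, none has negative Chern number. Those of Chern number 0 and 1 sweep out sets of codimension at least 4 and 2, respectively. This is what [HS] requires.
* A cylinder inside $\{r\le2\}\times T$ is the product of a trajectory of $(\theta,J_W)$ with a cylinder in $T$. For generic data on the factors, it is regular and transverse to these sets of spheres. Every other cylinder meets the region between (A1) and (A2), where the data can be perturbed freely. For homotopies we allow perturbations that decay exponentially in $|s|$.

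Coefficients lie in a Novikov field, and each cylinder has the weight of its projection to $\widehat W$. When $T$ is a point, we recover the usual groups $HF(a)$.

By (4), the span $CF^{\le\ell}(H)$ of the orbits with $\mathcal A_H\le\ell$ is a subcomplex. Novikov coefficients play no role in this filtration. For a class $\sigma$, let $c(\sigma;H)$ be the infimum of those $\ell$ for which $\sigma$ is represented in $CF^{\le\ell}(H)$. We need three properties.

**(F1)** Continuation from $H$ to a Hamiltonian $K$ of equal or larger slope raises the filtration by at most $\sup(H-K)$. This follows from (4). In particular, $c$ extends by continuity to degenerate admissible Hamiltonians.

**(F2)** For $H$ on $\widehat W$, $G$ on $T$ and nonzero classes,
$$c(\sigma\otimes\sigma';H\oplus G)\geq c(\sigma;H)+c(\sigma';G).$$
Indeed, for split data the complex is the filtered tensor product. Choose cocycles that detect $\sigma$ and $\sigma'$ and vanish below the respective values of $c$, and take their tensor product.

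**(F3)** Let $T$ be a quotient of $T^*T^k$ by a lattice of translations in $p$, and let $e$ be its fundamental class. Then $c(e;G)=-\min G$ for every function $G(p)$. Indeed, the contractible orbits of $sG$ are constant. By spectrality and continuity [Sc] and Sard's theorem, $c(e;sG)/s$ is independent of $s>0$. For small $s$ it equals $-\min G$.

### 5.2. What a stable displacement gives

Suppose $M$ is not stably rigid. After rescaling, a Hamiltonian $D_t$ with compact support in $\{r>3\}\times T^*T^k$ displaces a set $\{r=r_*\}\times Z^k$. We may assume that $D_t=0$ near $t=0,1$. Dividing the $p$-coordinates by a sufficiently sparse lattice, we regard $D$ as a Hamiltonian on $P=\widehat W\times T$.

Choose functions $\chi(r)$ and $\beta(p)$ with values in $[0,1]$, such that $\chi(r_*)=\beta(0)=1$ and $D$ displaces $\operatorname{supp}(\chi\beta)$. Let $B$ be an admissible Hamiltonian on $\widehat W$, of any given slope, that vanishes near the projection of $\operatorname{supp}D$. The next lemma is the standard displacement argument; compare [Sc, Os].

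**Lemma 5.1.** *There is a constant $C$ with the following property. For every $\kappa>0$ there is a nondegenerate admissible $H$ on $P$ such that $|H-(B-\kappa\chi\beta)|\le C$ and all orbits of $H$ have action at most $C$.*

*Proof.* Fix a nondegenerate admissible perturbation $H^0$ of $B+D$ that still displaces $\operatorname{supp}(\chi\beta)$. We may arrange that $H^0_t$ vanishes on this support for $t$ near $0$ and $1$. Put $E=-\kappa\chi\beta$ and
$$H^s_t=sE+H^0_t\circ\phi_E^{-st},\qquad s\in[0,1].$$
These Hamiltonians are periodic and admissible, with flows $\phi_E^{st}\phi_{H^0}^t$. By displacement, their time-one maps have the same fixed points. These points lie outside $\operatorname{supp}E$ and are nondegenerate.

Let $x(t)$ be an orbit of $H^0$. Along the corresponding orbit $\phi_E^{st}x(t)$ of $H^s$, we have
$$\partial_sH^s_t=\frac d{dt}\big(tE(x(t))\big).$$
The integral of this over $[0,1]$ is zero, so the actions do not depend on $s$. Finally,
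$$H^1_t-(B_t+E)=(H^0_t-B_t)\circ\phi_E^{-t}$$
is bounded independently of $\kappa$. Take $H=H^1$. ∎

### 5.3. Proof of (a)

Assume $M$ is not stably rigid. We show that every nonzero $\sigma\in HF(a)$ has eternal image in $SH(W)$. Take $B$ of slope $a$, and take $\chi=1$ on an interval $[r_1,r_2]$ around $r_*$.

Since $(1-\chi)(1-\beta)\geq0$,
$$B-\kappa\chi\beta\ \le\ (B-\kappa\chi)\oplus\kappa(1-\beta).$$
As in the treatment of products in [EP2], properties (F1)–(F3) and Lemma 5.1 give
$$c(\sigma;B-\kappa\chi)\le c(\sigma\otimes e;B-\kappa\chi\beta)\le2C\qquad\text{for all }\kappa>0.\tag{5}$$

From now on we work on $\widehat W$, with V-shaped Hamiltonians as in [CFO]. Let $b<a$ be a slope. Choose $r_3\in(r_1,r_2)$ and $\ell$ with $br_3+\ell>2C+1$. Let $K_0$ be a nondegenerate admissible Hamiltonian such that
$$K_0\geq B\ \text{ on }\{r\le r_1\},\qquad K_0=b(r-r_3)-\ell\ \text{ near }\{r\geq r_3\}.$$
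Put $K_1=K_0+g(r)$, where $g$ is convex and vanishes for $r\le r_3$. Choose $g$ so that $K_1$ is admissible of some slope $a'\geq a$ and $K_1\geq B+1$ on $\{r\geq r_2\}$.

The additional orbits of $K_1$ lie in a compact subset of $\{g>0\}$. By convexity, their actions satisfy
$$r\,\partial_rK_1-K_1\geq br_3+\ell>2C+1.$$
Perturb $K_1$ slightly near them to make it nondegenerate. We still have $K_1\geq K_0$, and the complexes $CF^{\le2C}(K_0)$ and $CF^{\le2C}(K_1)$ have the same generators.

We claim that the monotone linear homotopy induces an isomorphism between these two complexes. Its $s$-independent solutions are orbits of $K_0$, near which the Hamiltonian is stationary, so they are regular. Regularity of the other solutions can be achieved by varying $J$.

By (4), the continuation map does not increase action. A solution that preserves action has $\partial_su=0$ over $\{r>1\}$, so it is either $s$-independent or contained in $W$. In the second case it is a trajectory of $(\theta,J_W)$, and if it has index zero it is again $s$-independent. The continuation map is therefore triangular with invertible diagonal. This proves the claim.

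For large $\kappa$ we have $K_1\geq B-\kappa\chi$. By (5) and (F1), the image of $\sigma$ in $HF(a')$ is represented in $CF^{\le2C}(K_1)$. By the claim, this image comes from $HF(b)$. Since $b$ was arbitrary, the image of $\sigma$ in $SH(W)$ is eternal. ∎

### 5.4. Proof of (b)

Stable displacements lift to finite covers, so we may assume that $\Gamma$ has prime order $m$. We run §§5.1–5.3 equivariantly on $\widehat W=\mathbb C^n$, in the spirit of [Fr] and [CKZ]. Use coefficients $\mathbb F_m$, and take $r=|z|^2/4$, $\theta=\varepsilon(r-2)$ and $J_W=i$.

The only trajectory of $(\theta,J_W)$ is the constant one at the origin, and it is regular. The group $\Gamma$ acts trivially on $T$ and freely on $\{r>2\}$. So transversality can be achieved with invariant data, as in [KS, §5]. The Floer complexes are then finite-dimensional graded complexes of $\mathbb F_m[\Gamma]$-modules. Continuation maps and the homotopies between them are equivariant.

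Let $\mathcal E$ be a free resolution of $\mathbb F_m$. Replace each filtered complex $CF$ by $\operatorname{Hom}_\Gamma(\mathcal E,CF)$, and denote the homology by $HF^{h\Gamma}$. The arguments of §§5.1–5.3 are unchanged. If $M$ is not stably rigid, they give the following statement.

> (∗) For all slopes $b<a$ and every $\sigma\in HF^{h\Gamma}(a)$, there is $a'\geq a$ such that the image of $\sigma$ in $HF^{h\Gamma}(a')$ comes from $HF^{h\Gamma}(b)$.

We show that (∗) is false. The ordinary group $HF(a)$ of $\mathbb C^n$ is one-dimensional. It lies in a degree $d(a)$ that tends to $-\infty$ as $a\to-\infty$. Hence
$$HF_j^{h\Gamma}(a)=H^{d(a)-j}(\Gamma;\mathbb F_m),$$
and this group injects into the Tate cohomology of $\Gamma$ with coefficients in $CF$.

Next consider a continuation map. All generators other than the origin are permuted freely. The coefficient from the origin to itself is $1$ modulo $m$, because non-constant cylinders come in free orbits. Cancelling this pair of generators shows that the mapping cone is homotopy equivalent to a bounded complex of free $\mathbb F_m[\Gamma]$-modules. So continuation maps are isomorphisms on Tate cohomology, and hence injective on $HF^{h\Gamma}$.

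Take $\sigma\ne0$ of degree $d(a)$, and take $b<a$ with $d(b)<d(a)$. All images of $\sigma$ are nonzero, while $HF^{h\Gamma}_{d(a)}(b)=0$. This contradicts (∗). ∎

### 5.5. Proof of (c)

**Lemma 5.2.** *Let $(X,d\lambda)$ be a completed Liouville cobordism with nonempty negative end $(M_-,\alpha_-)$. Suppose that no closed Reeb orbit of $\alpha_-$ is contractible in $X$. Embed $SM_-$ in $X$ by the Liouville flow. Then $M_-\times\{1\}$ is not stably displaceable in $X$.*

*Proof.* Write $(y,\rho)$ for points of $SM_-$. We work on $X\times T$, over $\mathbb F_2$, with the ordinary action. Replace (A1) by the following condition: on $\{\rho\le2\}\times T$, the data are the product of $(2-\rho,\text{a cylindrical }J)$ with a pair on $T$. Contractible orbits avoid this region.

We first show that Floer cylinders stay away from $\rho=0$; compare [AFM]. Let $f\geq0$ be any nondecreasing function equal to $\rho$ near $\rho=2$. Identity (4) remains valid if $\lambda$ is replaced by $f(\rho)\alpha_-$ on $\{\rho\le2\}$, and its left side does not depend on $f$. So the corresponding energies are bounded uniformly in $u$ and $f$. This bounds the ordinary energy. It also bounds the Hofer energy and the $d\alpha_-$-area in the negative end.

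*Gradient bounds.* Use a metric that is cylindrical on the negative end. If gradients were unbounded, rescaling would produce a non-constant holomorphic plane. There are two cases.

If the centres of rescaling escape down the negative end, we obtain a plane of finite Hofer energy in $SM_-$, with constant $T$-component. Such a plane yields a contractible Reeb orbit [Ho], contrary to our assumption.

Otherwise we obtain a plane of finite area in $X\times T$ that stays away from positive infinity. Finite area gives a sequence of large circles whose lengths in the compatible metric tend to zero. On the image, $\lambda$ is bounded in this metric, and $T$ is aspherical. So Stokes' theorem makes the area zero, which is again a contradiction.

*No escape.* Suppose that $\min\rho\to0$ along a sequence of cylinders. Translate in $s$ and in $\log\rho$ so that the minimum is attained at $s=0$ and equals $1$. A subsequence converges to a solution $(y,\rho):\mathbb R\times S^1\to SM_-$ for the Hamiltonian $-\rho$. This solution has $\rho\geq1$, bounded derivatives and finite $d\alpha_-$-area. Its loops are contractible in $X$.

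The function $I(s)=\int_{\{s\}\times S^1}y^*\alpha_-$ is nondecreasing. As $s\to\pm\infty$, the loops $y(s,\cdot)$ subconverge to loops tangent to the Reeb direction. These limits are contractible in $X$, so their $\alpha_-$-integrals vanish. Thus $I\equiv0$. The Floer equation then gives
$$\frac d{ds}\int_{S^1}\log\rho\,dt=I(s)+1=1,$$
which contradicts $\rho\geq1$ as $s\to-\infty$.

The same argument applies to compact families of homotopies. So filtered Floer homology and its continuation maps are defined.

*Non-displaceability.* Suppose that $M_-\times\{1\}$ is stably displaceable. Rescale by the Liouville flow so that the displacing Hamiltonian is supported away from $\{\rho\le3\}$. Then §5.2 applies, with $\chi=\chi(\rho)$. Choose $\chi$ and $\beta$ so that each has a single critical point where it is positive, namely a nondegenerate maximum of value $1$.

The contractible orbits of $E_\kappa=B-\kappa\chi\beta$ are of two kinds. There is a Morse–Bott manifold $M_-\times Z^k$ of constant orbits, of action $\kappa$. All the others are orbits of $B$, and their actions are less than some $\ell>0$ independent of $\kappa$.

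Write $HF^{>\ell}$ for the homology of $CF/CF^{\le\ell}$. Take $\kappa>\ell+2C$, and take $H$ from Lemma 5.1. The natural projection factors through continuation maps as
$$HF^{>\ell}(E_\kappa)\longrightarrow HF^{>\ell+C}(H)\longrightarrow HF^{>\ell+2C}(E_\kappa).$$
The composite is an isomorphism, because $E_\kappa$ has no action in $[\ell,\ell+2C]$. Both outer groups are $H_*(M_-\times Z^k;\mathbb F_2)\ne0$ by [Pz]. The middle group is zero by Lemma 5.1. This is a contradiction. ∎

Now let $M$ be as in (c). If $M$ is itself hypertight, apply the lemma to $X=SM$. This covers dimension 1, so we may assume $\dim M\geq3$.

Let $M_-$ be the disjoint union of the hypertight summands. Start from the trivial cobordism over $M_-$ and Liouville fillings of the other summands. Attach Weinstein 1-handles to obtain a cobordism from $M_-$ to $M$, and let $X$ be its completion. Each component of $M_-$ is $\pi_1$-injective in $X$, so Lemma 5.2 applies.

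The Liouville flow embeds both $SM_-$ and $SM$ in $X$. Let $x_1,\dots,x_m\in M_-$ be the attaching points of the handle cores. Every flow line through any other point of $M_-$ reaches the positive end, so
$$S(M_-\setminus\{x_1,\dots,x_m\})\subset SM.$$

Choose disjoint transverse knots through the $x_j$, inside Darboux balls so small that their union is contact displaceable. Give $M_-$ a contact form that equals $dz+\lambda_{\rm std}$ on standard neighbourhoods $S^1\times B^{2n}$ of these knots, and let $\rho'$ be its Liouville coordinate. Bump functions on the factors $B^{2n}$ define a Reeb invariant function $h$ with displaceable support and $h(x_j)=1$. The map $(\log\rho',h)$ on $SM_-$ is proper, and its components commute.

Suppose that $M$ is not stably rigid. The fibres of this map with $h\neq0$ are displaceable. The fibres with $h=0$ are compact subsets of $SM$, so they are stably displaceable by Lemma 4.1. By Theorem D, every compact subset of $SM_-$ is stably displaceable in $X$. This contradicts Lemma 5.2 and completes the proof of Theorem C. ∎
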